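\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newenvironment{proofbold}[1]{\paragraph{Proof of {#1}.}}{\hfill$\square$\medskip}
\newcommand{\Av}{\mathop{\mathbb{E}}}
\newcommand{\s}{\mathfrak{s}}

\title{\textbf{Sharp $L^2$ estimates for the error term\\ in the mean square of the Riemann $\zeta$ function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E(T)$ be the error term in the mean square formula for $\zeta(\frac12+it)$. We prove that $\int_0^TE(t)^2dt=c_ET^{3/2}+O(T\log^2T\log\log T)$. This remainder is best possible. The same bound holds in the Dirichlet divisor problem, where it is optimal up to the factor $\log\log T$. In both problems the previous record was larger by a factor of $\log T$.

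Two ingredients are combined. The first is a form of Vinogradov's method for arithmetic progressions that are too short to be treated one at a time. The second is an $L^1$ approximation of $d(n)$ by divisor sums of level below $\sqrt n$. Together they give cancellation in $\sum d(n)d(n+h)e(g(n))$ throughout the Vinogradov--Korobov range.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Suppose that we need the $L^2$ norm of $\zeta$ on a long segment of the critical line. The main term is classical, and so everything depends on
\[E(T)=\int_0^T|\zeta(\tfrac12+it)|^2dt-T\log\frac{T}{2\pi}-(2\gamma-1)T.\]
Explicit bounds for $E$ can be found in \cite{DHZ,SS}. It is conjectured that $E(T)\ll T^{1/4+\varepsilon}$, and likewise for
\[\Delta(T)=\sum_{n\le T}d(n)-T\log T-(2\gamma-1)T.\]
Both conjectures hold in $L^2$. Indeed, by Heath-Brown \cite{HB78} and Cram\'er \cite{Cr22}, for $G\in\{E,\Delta\}$ the remainder
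\[\mathcal R_G(T)=\int_0^TG(t)^2dt-c_GT^{3/2},\qquad c_E=\frac{2\zeta(3/2)^4}{3\sqrt{2\pi}\,\zeta(3)},\quad c_\Delta=\frac{\zeta(3/2)^4}{6\pi^2\zeta(3)},\]
is $O(T^{5/4+\varepsilon})$. The true order of $\mathcal R_G$ has remained open since. We determine it for $E$, and we determine it up to a factor of $\log\log T$ for $\Delta$.

\subsection{Methods and results}

Tong \cite{To56} proved that $\mathcal R_\Delta(T)\ll T\log^5T$, and Meurman \cite{Me87} proved the same for $\mathcal R_E$. Preissmann \cite{Pr88} reduced the exponent to $4$ by means of Hilbert's inequality. The best bound so far for both remainders is $O(T\log^3T\log\log T)$, due to Lau and Tsang \cite{LT09}; see the surveys \cite{Ts10,Zh26}. In the other direction, $\mathcal R_\Delta(T)=\Omega_-(T\log^2T)$ by \cite{LT95}, and $\mathcal R_E(T)=\Omega_-(T\log^2T\log\log T)$ by work of Lee and Tsang (see \cite{Ts10}).

\begin{theorem}\label{thm:E}
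For $T\ge10$,
\[\int_0^TE(t)^2dt=c_ET^{3/2}+O(T\log^2T\log\log T).\]
The remainder cannot be improved: every interval $[T,2T]$ contains a point $t$ at which $\mathcal R_E(t)\le-\frac{6}{\pi^2}t\log^2t\log\log t+O(t\log^2t)$.
\end{theorem}

\begin{theorem}\label{thm:D}
For $T\ge10$,
\[\int_0^T\Delta(t)^2dt=c_\Delta T^{3/2}+O(T\log^2T\log\log T).\]
\end{theorem}

The new statements are the upper bounds. The second half of Theorem~\ref{thm:E} is a form of the result of Lee and Tsang; we prove it because it takes only a few more lines.

Squaring the formulas of Atkinson and Vorono\"{\i} leads to sums of $d(n)d(n+h)e(g(n))$ over $n\asymp N$, where $g$ has size $h\sqrt{T/N}$. Estimating them trivially gives the bound of Lau and Tsang. To do better we need cancellation even when $g$ is larger than any fixed power of $N$, which is far beyond the reach of spectral methods.

Let $F\ge N^{1/20}$. We call $g$ an \emph{$(N,F)$-phase} if it is holomorphic on the set of $z$ at distance at most $N/2$ from $[N,4N]$, is real for real $z$, and satisfies
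\begin{equation}\label{eq:phase}
|g(z)-g_0-F(z/N)^{-1/2}|\le FN^{-1/10}
\end{equation}
on that set, for some real constant $g_0$.

\begin{theorem}\label{thm:corr}
Let $N$ be large, let $g$ be an $(N,F)$-phase, and suppose that $R=(\log N)^{3/2}/\log F\ge1$. Then, for $1\le h\le\log^4N$ and any interval $I\subset[N,4N]$,
\[\sum_{n\in I}d(n)d(n+h)e(g(n))\ll\left(\frac{h}{\varphi(h)}\right)^{O(1)}\frac{N\log^2N}{R^{49/24}}.\]
\end{theorem}

The condition $R\ge1$ describes the Vinogradov--Korobov range for the sum without divisor functions. What matters about the exponent $49/24$ is that it exceeds $2$.

The hyperbola method splits the sum into progressions to moduli $ab$, with $a,b\ll\sqrt N$. When $ab$ is close to $N$, these progressions are short. In \S\ref{sec:vin} we show that almost all of them exhibit cancellation nonetheless. That alone leads to the exponent $2$, up to logarithms of $R$. In \S\ref{sec:div} we gain a small power of $R$ on the shortest progressions by a different argument. Theorems~\ref{thm:E} and~\ref{thm:D} are deduced in \S\ref{sec:mean}.

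Section~\ref{sec:vin} builds on Vinogradov's shift by a product $xy$ and on the classical device of diminishing ranges. Section~\ref{sec:div} uses the Fourier analysis of divisors in the manner of Hall and Tenenbaum \cite{HT88}.

\section{Classical foundations}

\subsection{Notation}

We write $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(u)e^{-i\xi u}du$. The distance from $x$ to $\mathbb Z$ is $\|x\|$, and $\Av$ denotes an average over a finite set. The letter $C$ is an absolute constant that may change from line to line, also inside $\s(h)=(h/\varphi(h))^C$. We have $\sum_{h\le H}\s(h)/h\ll\log2H$. An integer is \emph{$Z$-friable} if all of its prime factors are $\le Z$, and \emph{$Z$-rough} if none is.

\subsection{Bounds on some divisor sums}

We use Ramanujan's formula and an elementary consequence of the hyperbola method:
\begin{align}
\sum_{n\le x}d(n)^2&=\pi^{-2}x\log^3x+O(x\log^22x),\label{eq:d2}\\
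\sum_{n\le x}d(n)d(n+h)&\ll\s(h)\,x\log^22x\qquad(1\le h\ll x).\label{eq:triv}
\end{align}
More precisely, by \cite[Thm.~2]{HB79}, for $1\le h\le x^{5/6}$,
\begin{equation}\label{eq:add}
\sum_{n\le x}d(n)d(n+h)=x\sum_{i=0}^2c_i(h)\log^ix+O(x^{5/6+\varepsilon}),
\end{equation}
where $c_2(h)\ll\s(h)$ and $c_0(h),c_1(h)\ll\s(h)\log^22h$.

\begin{lemma}[Shiu \cite{Sh80}]\label{le:shiu}
Let $f\ge0$ be multiplicative, with $f(p^j)\le C^j$ and $f(n)\ll_\varepsilon n^\varepsilon$. For $q\le x^{3/4}$ and $(a,q)=1$,
\[\sum_{\substack{n\le x\\n\equiv a\ (q)}}f(n)\ll\frac{x}{\varphi(q)\log x}\exp\Big(\sum_{p\le x}\frac{f(p)}p\Big).\]
\end{lemma}

\begin{lemma}\label{le:BT}
Let $A,B,q\in[N^{0.47},N^{0.53}]$, $(r,q)=1$ and $2\le Z\le N^{1/1000}$. The number of pairs of $Z$-rough integers $a\in[A,2A)$, $b\in[B,2B)$ with $ab\equiv r\pmod q$ is $O(AB/(\varphi(q)\log^2Z))$.
\end{lemma}

\begin{proof}
Completion of sums and Weil's bound show that $ab\equiv r'\pmod q$, with $(r',q)=1$, has
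\[A'B'\varphi(q)q^{-2}+O\big(q^{\varepsilon}(q^{1/2}+(A'+B')/q)\big)\]
solutions in any box with sides $A',B'$. Apply Selberg's upper bound weights of level $Z^2$, for the primes $p\le Z$ not dividing $q$, to each of $a$ and $b$. The main term is at most $AB\varphi(q)q^{-2}\left(\frac{\varphi(q)}q\log Z\right)^{-2}$. The errors total $O(N^{0.3})$, which is smaller.
\end{proof}

\subsection{Large values of Weyl sums}

\begin{lemma}\label{le:weyl}
Let $K$ be a sufficiently large integer, $s=7K^2$, $M\ge2$, and
\[S(\alpha)=\sum_{x\le M}c_xe(\alpha_1x+\dots+\alpha_Kx^K),\qquad|c_x|\le1.\]
Let $\mathcal A\subset\mathbb R^K$ be a finite set such that any two distinct $\alpha,\alpha'\in\mathcal A$ satisfy $\|\alpha_j-\alpha'_j\|>M^{-j}$ for some $j$. Then
\[\sum_{\alpha\in\mathcal A}|S(\alpha)|^{2s}\le K^{4K^3}M^{2s+10^{-6}K^2}.\]
\end{lemma}

\begin{proof}
The frequencies of $S^s$ lie in $\prod_j[1,sM^j]$. By the large sieve in $K$ dimensions \cite[Thm.~1]{Hu68}, the sum is at most $(4s)^KM^{K(K+1)/2}J_{s,K}(M)$, where $J_{s,K}$ is Vinogradov's integral. For our value of $s$ and large $K$, \cite[Thm.~3]{Fo02} gives $J_{s,K}(M)\le K^{3K^3}M^{2s-K(K+1)/2+10^{-6}K^2}$.
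\end{proof}

\subsection{Hilbert's inequality}

If the real numbers $\lambda_r$ are at least $\delta$ apart, then, by \cite{MV74},
\begin{equation}\label{eq:MV}
\Big|\sum_{r\ne r'}\frac{u_r\overline{v_{r'}}}{\lambda_r-\lambda_{r'}}\Big|\le\frac\pi\delta\|u\|_2\|v\|_2.
\end{equation}
We also need a variant that takes advantage of small correlations.

\begin{lemma}\label{le:hilb}
Let $(a_n)$ be supported on $[N,4N]$ and let $1\le H\ll N$ be an integer. Put
\[\mathcal C(h)=\max_I\Big|\sum_{n\in I}a_{n+h}\overline{a_n}\Big|,\qquad\mathcal D=\frac1N\Big(\frac{\mathcal C(0)}H+\sum_{1\le h\le H}\frac{\mathcal C(h)}h\Big),\]
where $I$ runs over intervals. Then, for all intervals $I,I'$,
\[\sum_{n\in I}a_n\ll N\sqrt{\mathcal D},\qquad\sum_{\substack{m\in I,\ n\in I'\\m\ne n}}\frac{a_m\overline{a_n}}{m-n}\ll N\mathcal D.\]
\end{lemma}

\begin{proof}
The first bound follows from van der Corput's inequality. The second sum equals $2\pi i\int_0^1(u-\frac12)S_I(u)\overline{S_{I'}(u)}du$, where $S_I(u)=\sum_{n\in I}a_ne(nu)$. By Vaaler's theorem \cite{Va85}, on $(0,1)$ we have
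\[\Big|u-\frac12-\sum_{0<|h|\le H}b_he(hu)\Big|\le\frac1{2H+2}\sum_{|h|\le H}\Big(1-\frac{|h|}{H+1}\Big)e(hu)\]
for some $b_h\ll1/|h|$. The terms with $b_h$ contribute $O(N\mathcal D)$. For the error, use $|S_IS_{I'}|\le|S_I|^2+|S_{I'}|^2$ and integrate.
\end{proof}

\subsection{Summation formulas}

Vorono\"{\i}'s formula \cite[Ch.~3]{Iv85} states that, for non-integral $t\ge1$,
\begin{equation}\label{eq:vor}
\Delta(t)=\frac14+\frac{t^{1/4}}{\pi\sqrt2}\sum_{n\ge1}\frac{d(n)}{n^{3/4}}\cos\Big(4\pi\sqrt{nt}-\frac\pi4\Big)+O(t^{-1/4}).
\end{equation}
The series converges boundedly on compact intervals.

For $\zeta$ we use Motohashi's smooth form of Atkinson's formula \cite[Thm.~4.1]{Mo97}. If $f$ is entire, even, real on $\mathbb R$ and rapidly decreasing in horizontal strips, then
\begin{align}
\int_{\mathbb R}|\zeta(\tfrac12+iu)|^2f(u)du={}&\int_{\mathbb R}\Big(\Re\frac{\Gamma'}{\Gamma}(\tfrac12+iu)+2\gamma-\log2\pi\Big)f(u)du+2\pi\Re f(\tfrac i2)\nonumber\\
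&+4\sum_{n\ge1}d(n)\int_0^\infty\frac{\hat f(\log(1+1/y))}{\sqrt{y(y+1)}}\cos(2\pi ny)dy.\label{eq:mot}
\end{align}

Finally, let $V(y)=\frac1{2\pi i}\int_{(1)}e^{s^2}y^{-s}\frac{ds}s$. The approximate functional equation \cite[Lemma~1]{LR15} gives, for $t\ge1$,
\begin{equation}\label{eq:afe}
|\zeta(\tfrac12+it)|^2=2\sum_{a,b\ge1}\frac{(a/b)^{it}}{\sqrt{ab}}V\Big(\frac{2\pi ab}t\Big)+O(t^{-1/3}).
\end{equation}

\section{First ingredient: Vinogradov's method on average over moduli}\label{sec:vin}

On a single progression with $e^\lambda$ terms, the method of Vinogradov and Korobov saves $\exp(-c\lambda^3/\log^2F)$. We show that one factor $\lambda$ can be replaced by $\log N$ for almost all moduli, uniformly in the residue class.

\begin{theorem}\label{thm:level}
There is an absolute constant $c_0>0$ with the following property. Let $N$ be large, let $g$ be an $(N,F)$-phase, and let
\[c_0^{-1}\sqrt{\log F\log\log F}\le\lambda\le c_0\log N,\qquad\mathcal E=\frac{\lambda^2\log N}{\log^2F}.\]
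Then, for all $q\le Ne^{-\lambda}$ outside a set $\mathcal X$ with $\sum_{q\in\mathcal X}1/q\ll N^{-1/1000}$,
\[\max_a\max_{I\subset[N,4N]}\Big|\sum_{\substack{n\in I\\n\equiv a\ (q)}}e(g(n))\Big|\ll\frac Nq\exp(-10^{-8}\mathcal E).\]
\end{theorem}

\subsection{Reduction to a spacing problem}

We may assume that $\mathcal E$ exceeds a large constant, as otherwise the bound is trivial. Put
\[Y=e^\lambda,\quad Q=N/Y,\quad k=\lfloor\log F/\lambda\rfloor,\quad\delta=\exp(-10^{-8}\mathcal E),\quad\eta=N^{-1/200}.\]
If $c_0$ is small, then $k$ is large and $Y\le\eta^{-1/8}$. The hypotheses also give
\begin{equation}\label{eq:par}
k\log k\le c_0^2\lambda,\qquad\mathcal E\le\frac{\log N}{k^2},\qquad\mathcal E\le\frac{20\lambda}k.
\end{equation}
In particular $C^k=N^{o(1)}$ and $\delta\ge Y^{-1/20}$.

Call $q$ \emph{bad} if the maximum in the theorem exceeds $\delta N/q$. By the pigeonhole principle, every multiple of a bad modulus is bad. We will show that $(Q,2Q]$ contains $O(\eta^{1/4}Q)$ bad moduli. This suffices, because each $q\le Q$ has at least $Q/2q$ multiples in $(Q,2Q]$, whence
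\[\sum_{q\le Q\text{ bad}}\frac1q\le\frac2Q\sum_{\substack{Q<q'\le2Q\\q'\text{ bad}}}d(q')\ll N^{-1/1000}.\]

For each bad $q\in(Q,2Q]$, choose a progression that witnesses its badness. Write its terms as $q(\beta_q+t)$, where $0\le\beta_q<1$ and $t$ runs over an interval $\mathcal T_q$ of integers. Then $\beta_q+t\in[Y/2,4Y]$. Sort the bad moduli into $O(Y^2/\eta)$ classes according to $\mathcal T_q$ and $\lfloor\beta_q/\eta\rfloor$. Let $\mathcal B$ be a non-empty subset of one class whose elements are at least $\eta^{7/4}Q$ apart. It is enough to prove that
\begin{equation}\label{eq:goal}
|\mathcal B|\le\eta^{-1/4},
\end{equation}
since the number of bad moduli in $(Q,2Q]$ is then $O(Y^2\eta^{1/2}Q)$.

Let $\mathcal T$ be the common interval and let $\beta$ be one of the $\beta_q$, $q\in\mathcal B$. Put
\[M=\lfloor Y^{4/5}\rfloor,\quad K=25k,\quad\Lambda=\lceil\eta^{-1/k^2}\rceil,\quad\nu=\Big\lfloor\frac{\lambda}{10\log\Lambda}\Big\rfloor,\]
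and $y_r=\Lambda^{\nu-r}$ for $1\le r\le\nu$. Thus $y_r\le Y^{1/10}$. As $\mathcal E$ is large, $32\le\Lambda\le\eta^{-2/k^2}$. It follows that $\lambda/(10\log\Lambda)\ge10\lambda k^2/\log N\ge k/4$, and so
\begin{equation}\label{eq:nu}
1\le\nu\le\log N,\qquad\eta^{-\nu}\ge\exp(\lambda k^2/40).
\end{equation}

Choose unimodular $\epsilon_q$ so that $\epsilon_q\sum_{t\in\mathcal T}e(g(q(\beta_q+t)))\ge\delta Y/2$, and let
\[\Phi(t)=\Av_{q\in\mathcal B}\epsilon_qe\big(g(q(\beta_q+t))\big).\]
Shifting $t$ by at most $Y^{9/10}$ changes $\sum_{t\in\mathcal T}\Phi(t)$ by at most $2Y^{9/10}\le\delta Y/4$. Therefore
\begin{equation}\label{eq:shift}
\Av_{t\in\mathcal T}|\Phi(t+xy_r)|\ge\delta/16\qquad\text{for every $1\le x\le M$ and every $r$.}
\end{equation}

Let $\gamma_j=\binom{-1/2}{j}$, so that $|\gamma_j|\asymp j^{-1/2}$. By \eqref{eq:phase} and Cauchy's formula, for $n\in[N,4N]$ and $j\ge1$,
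\begin{equation}\label{eq:taylor}
\frac{|g^{(j)}(n)|}{j!}\le3F\Big(\frac2N\Big)^j,\qquad\frac{g^{(j)}(n)}{j!}=\frac{\gamma_jF}{n^j}\sqrt{\frac Nn}\,\big(1+O(C^jN^{-1/10})\big).
\end{equation}
In \eqref{eq:shift}, replace $g(n+qxy_r)$, where $n=q(\beta_q+t)$, by its Taylor polynomial of degree $K$ in $x$. The error is $O(F(4Y^{-1/10})^K)=O(1/F)$, so the inequality persists with $\delta/20$ in place of $\delta/16$.

Now multiply these inequalities over $r=1,\dots,\nu$, using an independent variable $t_r$ in each factor, and average over $x$. For some fixed $t_1,\dots,t_\nu\in\mathcal T$, the average over $x$ of the product is at least $(\delta/20)^\nu$. For $q\in\mathcal B$ and $\mathbf q=(q_1,\dots,q_\nu)\in\mathcal B^\nu$, put
\[\alpha_j(q,r)=\frac{g^{(j)}(q(\beta_q+t_r))}{j!}(qy_r)^j,\qquad\alpha_j(\mathbf q)=\sum_{r=1}^\nu\alpha_j(q_r,r).\]
Expanding the product and changing the order of summation, we obtain
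\begin{equation}\label{eq:bil}
\Big(\frac\delta{20}\Big)^\nu\le\frac1M\Av_{\mathbf q\in\mathcal B^\nu}|S(\alpha(\mathbf q))|,
\end{equation}
with $S$ as in Lemma~\ref{le:weyl} for suitable unimodular $c_x$.

\subsection{Diminishing ranges}

The numbers $\beta_q$ are beyond our control. The next lemma shows that the points $\alpha(\mathbf q)$ are well spaced all the same.

\begin{lemma}\label{le:space}
If $\mathbf q\ne\mathbf q'$, then $\|\alpha_j(\mathbf q)-\alpha_j(\mathbf q')\|>M^{-j}$ for some $j\in[2k,4k]$.
\end{lemma}

\begin{proof}
Suppose not. For $2k\le j\le4k$, \eqref{eq:taylor} gives $|\alpha_j(\mathbf q)|\le3\nu F(4Y^{-9/10})^j<\frac14$, and likewise for $\mathbf q'$. Hence
\begin{equation}\label{eq:close}
|\alpha_j(\mathbf q)-\alpha_j(\mathbf q')|\le M^{-j}\qquad(2k\le j\le4k).
\end{equation}
Let $i$ be the first index with $q_i\ne q_i'$. The terms with $r<i$ cancel exactly in \eqref{eq:close}. Put $z=y_i/(\beta+t_i)$ and, for $r\ge i$ and $q\in\mathcal B$,
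\[w_r=\frac{y_r}{z(\beta+t_r)},\qquad w_r(q)=\frac{y_r}{z(\beta_q+t_r)}=w_r(1+O(\eta)).\]
Then $w_i=1$, and $w_r\le8\Lambda^{i-r}\le\frac14$ for $r>i$. By \eqref{eq:taylor},
\begin{equation}\label{eq:mono}
\frac{\alpha_j(q,r)}{\gamma_jFz^j}=\sqrt{\frac N{q(\beta_q+t_r)}}\;w_r(q)^j+O(C^k\eta^2)\qquad(j\le4k).
\end{equation}
The square root here is $\asymp1$. Consider the polynomial
\[P(w)=w^{2k}\big(1+\mu(w-1)\big)\prod_{\substack{i<r<i+k\\r\le\nu}}\Big(\frac{w-w_r}{1-w_r}\Big)^2=\sum_{j=2k}^{4k}p_jw^j,\]
where $\mu=O(k)$ is chosen so that $w^{1/2}P(w)$ has derivative $0$ at $w=1$. We have $\sum_j|p_j|\le C^k$, and
\[w_i(q)^{1/2}P(w_i(q))=1+O(C^k\eta^2),\qquad P(w_r(q))\ll C^k\eta^2\quad(r>i).\]
For $r<i+k$, the last bound comes from the double zero at $w_r$. For $r\ge i+k$, it comes from $w_r(q)^{2k}\le C^k\Lambda^{-2k^2}\le C^k\eta^2$.

Multiply \eqref{eq:mono} by $p_j$ and sum over $j$ and over $r\ge i$, first for $\mathbf q$ and then for $\mathbf q'$. Since $w_i(q)=(\beta+t_i)/(\beta_q+t_i)$, we deduce from \eqref{eq:close} that
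\[\sqrt{\frac N{q_i(\beta+t_i)}}-\sqrt{\frac N{q_i'(\beta+t_i)}}\ll C^k\Big(\nu\eta^2+\max_{2k\le j\le4k}\frac1{F(zM)^j}\Big).\]
As $zM\ge Y^{-1/5}/8$ and $Y^k\le F$, the maximum is at most $C^kF^{-1/5}\le C^k\eta^2$. So the right side is $\eta^2N^{o(1)}$. The left side is $\gg\eta^{7/4}$ in absolute value, because $|q_i-q_i'|\ge\eta^{7/4}Q$. This is a contradiction.
\end{proof}

\begin{proofbold}{Theorem~\ref{thm:level}}
Let $s=7K^2=4375k^2$. By \eqref{eq:bil}, H\"older's inequality and Lemmas~\ref{le:space} and~\ref{le:weyl},
\[(\delta/20)^{2s\nu}\le|\mathcal B|^{-\nu}K^{4K^3}M^{10^{-6}K^2}\le|\mathcal B|^{-\nu}\exp(\lambda k^2/320).\]
In the last step we used \eqref{eq:par}, with $c_0$ small. If \eqref{eq:goal} failed, then \eqref{eq:nu} would give $|\mathcal B|^\nu\ge\exp(\lambda k^2/160)$, and so
\[\delta/20\le|\mathcal B|^{-1/(4s)}\le N^{-1/(3200s)}\le\exp(-7\cdot10^{-8}\mathcal E).\]
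For large $\mathcal E$, this contradicts the definition of $\delta$.
\end{proofbold}

\section{Second ingredient: divisors close to the square root}\label{sec:div}

Theorem~\ref{thm:level} says nothing about the moduli closest to $N$. These come from divisors of $n$ and $n+h$ that are both near $\sqrt N$. We will cut such divisors out with a weight of mean zero.

Fix a smooth, even, real function $W$ supported on $[-2,2]$, with $W=1$ on $[-1,1]$ and $\int W=0$. Given $\ell>0$, let
\[D(n)=\sum_{ab=n}W\Big(\frac{\log(a/b)}\ell\Big).\]
Then $d(n)-D(n)$ involves only factorizations in which one factor is at most $\sqrt n\,e^{-\ell/2}$.

\subsection{Basic estimate}

Without the condition $\int W=0$, the sum below would typically have size $N\ell^2$.

\begin{proposition}\label{pr:central}
Let $\ell\ge\sqrt{\log N}$, and suppose that $\rho=\log N/\ell$ exceeds a large absolute constant. Then, for $1\le h\le\log^4N$,
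\[\sum_{N\le n\le4N}|D(n)D(n+h)|\ll\s(h)N\ell^2\rho^{-1/12}.\]
\end{proposition}

\begin{proof}
Define $Z$ by $\log Z=\log N/(1000\log\rho)$, and put $\rho_1=\log Z/\ell$. Then $2\le\rho_1\le\ell$ and $h<Z\le N^{1/1000}$. Let $m=m(n)$ be the largest $Z$-friable divisor of $n$. Throughout, we bound $|D(n+h)|$ by a constant times the number of divisors $c$ of $n+h$ in
\[\mathcal W=[\sqrt Ne^{-\ell},\,3\sqrt Ne^{\ell}],\]
and we write $v=(c,h)$ and $c=vq$. For each $v\mid h$ we have $\sum_{q:\,vq\in\mathcal W}1/\varphi(q)\ll\ell$.

\emph{The terms with $m>N^{1/100}$.} Here $|D(n)|\ll\rho^{-10}f(n)$, where $f(n)=d(n)m(n)^{1/\log Z}$. If $c\mid n+h$, then $n=vn'$ with $n'$ in a fixed reduced class modulo $q$, and $f(n)\ll d(v)f(n')$. After we set $f(p^j)=0$ for $p^j>4N$, the function $f$ satisfies the hypotheses of Lemma~\ref{le:shiu} uniformly in $N$. Moreover $\sum_pf(p)/p\le2\log\log N+O(1)$. So these terms contribute
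\[\ll\rho^{-10}\sum_{v\mid h}\frac{d(v)}v\,N\ell\log N\ll\s(h)N\ell^2\rho^{-9}.\]

\emph{The terms with $m\le N^{1/100}$.} We have
\[D(n)=\sum_{ab=n/m}D_m\Big(\log\frac ab\Big),\qquad D_m(u)=\sum_{a_1b_1=m}W\Big(\frac{u+\log(a_1/b_1)}\ell\Big).\]
Here $a,b$ are $Z$-rough. Since $D_m$ is supported on $|u|\le\log m+2\ell$, we may assume that $a,b\in[N^{0.48},N^{0.52}]$.

If $c\mid mab+h$, then $v\mid m$, because $h<Z$. Also, $ab$ lies in a reduced class modulo $q$ that depends only on $m,c,h$. Split the pairs $(a,b)$ into dyadic boxes. Each unit interval of values of $\log(a/b)$ meets $O(1)$ boxes. The suprema of $|D_m|$ over consecutive unit intervals add up to at most $\|D_m\|_1+\|D_m'\|_1$. By Lemma~\ref{le:BT}, our terms therefore contribute
\begin{equation}\label{eq:fri}
\ll\frac{N\ell}{\log^2Z}\sum_{m\ Z\text{-friable}}\frac{d((m,h))}m\big(\|D_m\|_1+\|D_m'\|_1\big).
\end{equation}

Let $\tau(m,\theta)=\sum_{a_1b_1=m}(a_1/b_1)^{i\theta}$ and $\Omega(\xi)=(1+\xi^2)|\hat W(\xi)|^2$. Since $\int W=0$, we have $\Omega(\xi)\ll\min(\xi^2,\xi^{-10})$. By Cauchy--Schwarz and Plancherel,
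\[\big(\|D_m\|_1+\|D_m'\|_1\big)^2\ll(\log m+\ell)\,\ell\int\Omega(\xi)|\tau(m,\xi/\ell)|^2d\xi.\]
Let $\varrho(m)=\prod_{p\mid m}\varrho(p)$, where $\varrho(p)=2$ for $p\le e^\ell$ and $\varrho(p)=\sqrt2$ otherwise. By Cauchy--Schwarz again, the sum in \eqref{eq:fri} is $O(\sqrt{\Sigma_1\Sigma_2})$, where
\[\Sigma_1=\sum_m\frac{\varrho(m)d((m,h))^2(\log m+\ell)}m,\qquad\Sigma_2=\ell\int\Omega(\xi)\sum_m\frac{|\tau(m,\xi/\ell)|^2}{m\varrho(m)}d\xi,\]
and $m$ is $Z$-friable. From $\log m+\ell\ll m^{1/\log Z}\log Z$ and the Euler product, we get $\Sigma_1\ll\s(h)\ell^3\rho_1^{1+\sqrt2}$.

Next, $|\tau(p,\theta)|^2=2+2\cos(2\theta\log p)$. So the inner sum in $\Sigma_2$ is
\[\ll\ell^2\rho_1^{\sqrt2}\exp\Big(\sqrt2\sum_{e^\ell<p\le Z}\frac{\cos(2\xi\ell^{-1}\log p)}p\Big).\]
For $|\xi|\le\ell$, the prime number theorem shows that the sum over $p$ equals $\int_1^{\rho_1}\cos(2\xi u)\frac{du}u+O(1)$. For $|\xi|>\ell$, it is at most $\log\rho_1+O(1)$. In both cases it is at most $|\log|\xi||+O(1)$. As $\Omega(\xi)(|\xi|^{\sqrt2}+|\xi|^{-\sqrt2})$ is integrable, $\Sigma_2\ll\ell^3\rho_1^{\sqrt2}$.

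Thus \eqref{eq:fri} is $O(\s(h)N\ell^2\rho_1^{\sqrt2-3/2})$. The result follows, since $\rho_1\gg\rho/\log\rho$ and $\frac32-\sqrt2>\frac1{12}$.
\end{proof}

\subsection{Twisted correlations of the divisor function}

\begin{proofbold}{Theorem~\ref{thm:corr}}
By \eqref{eq:triv}, we may assume that $R$ is large. Note that $R\le20\sqrt{\log N}$. Choose $\ell=R^{-49/50}\log N$. Then Proposition~\ref{pr:central} applies, and
\[\sum_{n\in I}|D(n)D(n+h)|\ll\s(h)N\ell^2R^{-49/600}=\s(h)NR^{-49/24}\log^2N.\]
It remains to treat
\begin{align*}
&d(n)d(n+h)-D(n)D(n+h)\\
&\qquad=(d-D)(n)\,d(n+h)+D(n)\,(d-D)(n+h).
\end{align*}
Write each factor as a sum over the smaller member of each pair of complementary divisors. Both products become sums over $a\mid n$ and $b\mid n+h$, with $a,b\le3\sqrt N$ and $ab\le Ne^{-\ell/3}$. The weights, as functions of $n$, are uniformly bounded and have uniformly bounded variation. The conditions on $n$ are incompatible unless $(a,b)\mid h$, in which case they define one class modulo $[a,b]$.

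We apply partial summation and Theorem~\ref{thm:level} with $\lambda=\ell/3$. Its hypotheses hold, because $\lambda^2/\log F\gg(\log N)^{1/50}$ and $\log\log F\ll\log\log N$. We have $\mathcal E=R^{1/25}/9$. Each modulus arises from $N^{o(1)}$ pairs $(a,b)$, and
\[\sum_{\substack{a,b\le3\sqrt N\\(a,b)\mid h}}\frac1{[a,b]}\ll\s(h)\log^2N.\]
The total is $O\big(\s(h)N\log^2N\exp(-10^{-9}R^{1/25})+N^{1-1/2000}\big)$, which is acceptable.
\end{proofbold}

\section{Mean value estimates of $E$ and $\Delta$}\label{sec:mean}

In this section $T$ is large, $L=\log T$, $t\in[T,2T]$, and $J$ is any subinterval of $[T,2T]$. We let $G\in\{E,\Delta\}$, extending $E$ to an odd function and $\Delta$ by zero on $(-\infty,0]$. We will use the classical bound $G(u)\ll(1+|u|)^{2/5}$.

\subsection{Separation of frequencies}

Fix smooth even functions $\omega_0,\omega_1\ge0$ such that $\omega_0^2+\omega_1^2=1$, with $\omega_0=1$ on $[-1,1]$ and $\omega_0=0$ outside $[-2,2]$. Define $\kappa_j$ by $\hat\kappa_j=\omega_j$. Thus $\kappa_0$ is a Schwartz function, and $\kappa_1$ is a Dirac mass minus a Schwartz function. Put
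\[G_j=\kappa_j*G,\qquad\mathcal I=\int_{\mathbb R}\frac{\omega_1(\xi)^2}{\xi^2}d\xi.\]

\begin{lemma}\label{le:split}
We have $\int_JG^2=\int_JG_0^2+\int_JG_1^2+O(T^{4/5})$.
\end{lemma}

\begin{proof}
Since $\kappa_0*\kappa_0+\kappa_1*\kappa_1$ is the Dirac mass, $\int_JG^2=\sum_j\int_{\mathbb R}(\kappa_j*(1_JG))\,G_j$. Moreover, $\kappa_j*(1_JG)-1_JG_j$ is $O(T^{2/5}(1+\operatorname{dist}(u,\partial J))^{-10})$ at the point $u$.
\end{proof}

\subsection{Low frequencies}

Define $\xi$, $\theta$ and $A$, as functions of $t$ and a real variable $n>0$, as follows. For $G=E$,
\begin{gather*}
\xi=2\operatorname{arsinh}\sqrt{\frac{\pi n}{2t}},\qquad A=\frac{2\omega_0(\xi)}\xi\sqrt{\frac{\tanh(\xi/2)}n},\\
\theta=t\xi+\sqrt{\pi^2n^2+2\pi nt}-\pi n-\frac\pi4.
\end{gather*}
For $G=\Delta$,
\[\xi=2\pi\sqrt{\frac nt},\qquad A=\frac{\omega_0(\xi)}{\sqrt{\pi n\xi}},\qquad\theta=4\pi\sqrt{nt}-\frac\pi4.\]
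We indicate the value of $n$ by a subscript. In both cases $\partial_t\theta=\xi$, and $A=t^{1/4}n^{-3/4}\psi(n/t)$, where $\psi$ is smooth and compactly supported on $[0,\infty)$. For $n\ll T$ we have $\xi\asymp\sqrt{n/T}$ and $\partial_n\xi\asymp(nT)^{-1/2}$. Let
\[B_0(t)=\sum_{n\ge1}d(n)A_n\cos\theta_n,\qquad X(t)=B_0(t)^2-\frac12\sum_{n\ge1}d(n)^2A_n^2.\]

\begin{lemma}\label{le:low}
We have $E_0(t)=\pi+B_0(t)+O(T^{-1/4})$ and $\Delta_0(t)=\frac14+B_0(t)+O(T^{-1/4})$, each with its own $B_0$.
\end{lemma}

\begin{proof}
For $E$, apply \eqref{eq:mot} to $f=1_{[-t,t]}*\kappa_0$. Then $\hat f(x)=2\omega_0(x)\sin(tx)/x$ and $f(i/2)=1+O(1/T)$. By Stirling's formula,
\[E_0(t)=\pi+O(1/T)+4\sum_nd(n)\int_0^\infty b(y)\sin(tx)\cos(2\pi ny)dy,\]
where $x=\log(1+1/y)$ and $b(y)=\omega_0(x)/(x\sqrt{y(y+1)})$. The function $b$ is supported on $y\ge1/(e^2-1)$ and satisfies $b^{(j)}(y)\ll_jy^{-j}$.

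Insert a smooth dyadic partition of unity in $y$. The phases are $tx\pm2\pi ny$. The only stationary point is for the plus sign, where $y(y+1)=t/(2\pi n)$, that is, where $x=\xi_n$. For $n\le CT$ it lies at $y\asymp\sqrt{T/n}$, and the phase has size $\sqrt{nT}$ there. By stationary phase, it contributes $A_n\cos\theta_n+O(T^{-1/4}n^{-5/4})$ to $4\int$. On all other pieces, and on all pieces when $n>CT$, the derivative of the phase is $\gg n+T/y^2$ in absolute value. Repeated integration by parts bounds their total by $O((nT)^{-2})$. We then sum over $n$.

For $\Delta$, restrict the convolution smoothly to $u\in[t/2,2t]$, at negligible cost, and insert \eqref{eq:vor}. For $n\le CT$, Taylor expansion about $u=t$ shows that convolution multiplies $t^{1/4}e^{\pm4\pi i\sqrt{nt}}$ by $\omega_0(\xi_n)+O(1/T)$. The errors add up to $O(T^{-1/2}L)$. For $n>CT$, write $\kappa_0$ as a Fourier integral over $[-2,2]$ and integrate by parts in $u$. Each step gains a factor $(nT)^{-1/2}$, so these terms are negligible.
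\end{proof}

The next proposition is the only place where \S\ref{sec:vin} and \S\ref{sec:div} are used.

\begin{proposition}\label{pr:off}
We have $\int_JX(t)dt\ll TL^2\log L$.
\end{proposition}

\begin{proof}
Let $N\ll T$ be a power of $2$. Let $\mathcal D(N)$ be the supremum over $t\in[T,2T]$ of the quantity $\mathcal D$ in Lemma~\ref{le:hilb}, for $a_n=d(n)e^{i\theta_n}1_{[N,4N]}(n)$ and $H=\lceil\log^32N\rceil$. We claim that
\begin{equation}\label{eq:DN}
\mathcal D(N)\ll1+\begin{cases}\log^2N\,\log L&\text{if }\log N\le L^{2/3},\\L^{49/24}(\log N)^{-17/16}\log L&\text{if }L^{2/3}<\log N\le0.9L,\\L^2\sqrt{N/T}&\text{if }\log N>0.9L.\end{cases}
\end{equation}
By \eqref{eq:d2}, $\mathcal C(0)/H\ll N$. The first case now follows from \eqref{eq:triv}.

In the other cases, the phase in $\mathcal C(h)$ is $g(n)=(\theta_{n+h}-\theta_n)/2\pi$. The derivative $\partial_n\theta$ equals $\sqrt{\pi^2+2\pi t/n}-\pi$ for $E$, and $2\pi\sqrt{t/n}$ for $\Delta$. Hence, in the second case,
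\[g(z)=g_0+F(z/N)^{-1/2}\big(1+O(h/N+N/T)\big),\qquad F\asymp h\sqrt{T/N},\]
also for complex $z$. As $N/T\le N^{-1/9}$, this is an $(N,F)$-phase, and $\log F\le L$. Theorem~\ref{thm:corr} gives the second case of \eqref{eq:DN}.

In the third case, $g'$ is monotonic and $|g'|\asymp F/N$, where $F=h\sqrt{T/N}\ll N^{1/17}$. By \eqref{eq:add}, partial summation and the first derivative test,
\[\mathcal C(h)\ll\s(h)NL^2/F+FN^{5/6+\varepsilon}.\]
This proves \eqref{eq:DN}. Summing over powers of $2$, we obtain
\begin{equation}\label{eq:sumD}
\sum_N\mathcal D(N)\ll L^2\log L.
\end{equation}

Now $X$ is a sum of terms $\frac12d(m)d(n)A_mA_n\cos(\theta_m\pm\theta_n)$, with $m\ne n$ for the minus sign. Put $U=A_mA_n/(\xi_m\pm\xi_n)$. Then
\[\int_JA_mA_ne^{i(\theta_m\pm\theta_n)}dt=-i\Big[Ue^{i(\theta_m\pm\theta_n)}\Big]_{\partial J}+i\int_J\partial_tU\,e^{i(\theta_m\pm\theta_n)}dt.\]
Consider a dyadic block $m\in[M,2M)$, $n\in[N,2N)$, with $M\ge N$ by symmetry. If the sign is minus and $M\le2N$, then $(m-n)U\ll T/N$. Otherwise $U\ll TM^{-5/4}N^{-3/4}$. Both bounds remain true when we apply the operators $t\partial_t$, $m\partial_m$, $n\partial_n$ to their left sides a bounded number of times. For the first bound, this is because
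\[\frac{\xi_m-\xi_n}{m-n}=\int_0^1(\partial_n\xi)_{n+u(m-n)}\,du.\]
By partial summation in $m$ and $n$ and Lemma~\ref{le:hilb}, the block contributes $O(T\mathcal D(N))$ in the first situation, and
\[O\Big(T(N/M)^{1/4}\sqrt{\mathcal D(M)\mathcal D(N)}\Big)\]
in the second. The sum over all blocks is $O(T\sum_N\mathcal D(N))$, and we conclude by \eqref{eq:sumD}.
\end{proof}

\begin{proposition}\label{pr:low}
Let $\varkappa_E=1$ and $\varkappa_\Delta=1/(2\pi)$. Then
\[\int_JG_0^2=\int_J\Big(\frac32c_G\sqrt t-\frac{\varkappa_G\mathcal I}{\pi^2}L^3+X(t)\Big)dt+O(TL^2).\]
\end{proposition}

\begin{proof}
We have $\sum d(n)^2n^{-3/2}=\zeta(3/2)^4/\zeta(3)$, and $\psi(0)^2$ equals $\sqrt{2/\pi}$ for $E$ and $1/(2\pi^2)$ for $\Delta$. Hence
\[\frac12\sum_nd(n)^2A_n^2=\frac32c_G\sqrt t-\frac{\sqrt t}2\sum_n\frac{d(n)^2}{n^{3/2}}\big(\psi(0)^2-\psi(n/t)^2\big).\]
By \eqref{eq:d2} and partial summation, the subtracted term is
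\[\frac{L^3}{2\pi^2}\int_0^\infty\frac{\psi(0)^2-\psi(v)^2}{v^{3/2}}dv+O(L^2).\]
Change variables from $v=n/t$ to $\xi$. In both cases $\psi(v)^2v^{-3/2}dv=4\varkappa_G\,\omega_0(\xi)^2\xi^{-2}d\xi$. Also, $\int_v^\infty\psi(0)^2u^{-3/2}du=4\varkappa_G/\xi+o(1)$ as $v\to0$. So the integral equals $4\varkappa_G\int_0^\infty(1-\omega_0^2)\xi^{-2}d\xi=2\varkappa_G\mathcal I$.

This proves the formula with $B_0$ in place of $G_0$. Together with Proposition~\ref{pr:off}, it gives $\int_J|B_0|\ll T^{5/4}$. By the first derivative test, $\int_JB_0\ll T^{3/4}$. Lemma~\ref{le:low} now shows that $\int_J(G_0^2-B_0^2)\ll T$.
\end{proof}

\subsection{High frequencies}

\begin{proposition}\label{pr:high}
We have
\begin{align*}
\int_J\Delta_1^2&=|J|\,\frac{\mathcal I}{2\pi^3}L^3+O(TL^2),\\
\int_JE_1^2&=|J|\Big(\frac{\mathcal I}{\pi^2}L^3-\frac6{\pi^2}L^2\log L\Big)+O(TL^2).
\end{align*}
\end{proposition}

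\begin{proof}
Let $\kappa$ be the primitive of $\kappa_1$ with $\hat\kappa(\xi)=\omega_1(\xi)/(i\xi)$. It is bounded and rapidly decreasing, its moments vanish, and $\|\kappa\|_2^2=\mathcal I/2\pi$. We have $G_1=\kappa*dG$, and the smooth main terms in the definition of $G$ contribute $O(1/T)$ to this convolution.

Thus $\Delta_1(t)=\sum_nd(n)\kappa(t-n)+O(1/T)$. Square and integrate. By \eqref{eq:d2}, the diagonal gives $\|\kappa\|_2^2\pi^{-2}|J|L^3+O(TL^2)$. By \eqref{eq:triv} and the decay of $\kappa$, the other terms give $O(TL^2)$.

For $E$, insert \eqref{eq:afe}. Replacing $V(2\pi ab/(t-u))$ by $V(2\pi ab/t)$ inside the convolution costs $O(T^{-1/2}L)$. On grouping equal fractions $a/b$, we find that
\[E_1(t)=\sum_{(a,b)=1}\beta_{a,b}(t)\Big(\frac ab\Big)^{it}+O(T^{-1/3}),\qquad\beta_{a,b}(t)=\frac{2\hat\kappa(\log\frac ab)}{\sqrt{ab}}V^*\Big(\frac{2\pi ab}t\Big),\]
where
\[V^*(y)=\sum_{r\ge1}\frac{V(r^2y)}r=\frac1{2\pi i}\int_{(1)}e^{s^2}\zeta(1+2s)y^{-s}\frac{ds}s.\]
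Shifting the contour gives $V^*(y)=\frac12\log(1/y)+O(1)$ for $y\le1$ and $V^*(y)\ll y^{-10}$ for $y\ge1$. It also gives $y\frac{d}{dy}V^*(y)\ll(1+y)^{-10}$. Since $\hat\kappa(\xi)\ll(1+|\xi|)^{-1}$, a division into dyadic boxes shows that
\begin{equation}\label{eq:box}
\sum_{P\le ab<2P}\frac{|\hat\kappa(\log\frac ab)|^2}{ab}\ll1.
\end{equation}
Hence the coefficients with $P\le ab<2P$ have $\ell^2$ norm $O(\log(2T/P))$ for $P\le T$, and $O((T/P)^{10})$ for $P>T$. All coefficients together have $\ell^2$ norm $O(L^{3/2})$. The same bounds hold for $T\partial_t\beta_{a,b}$.

The frequencies $\log(a/b)$ with $(a,b)=1$ and $ab<2P$ are $\gg1/P$ apart. Integrate the off-diagonal terms of the mean square by parts once, group them by the dyadic size $P$ of the larger of the two products $ab$, and apply \eqref{eq:MV}. Their total is $O(TL^{3/2})$.

By \eqref{eq:box} and symmetry, the diagonal is
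\[\sum_{(a,b)=1}|\beta_{a,b}(t)|^2=2\sum_{\substack{(a,b)=1\\a>b,\ ab\le T}}\frac{|\hat\kappa(\log\frac ab)|^2}{ab}\log^2\frac T{ab}+O(L^2).\]
The number of $a\le x$ coprime to $b$ is $x\varphi(b)/b+O(d(b))$, and $\sum_{b\le x}\varphi(b)/b^2=\frac6{\pi^2}\log x+O(1)$. By partial summation, first in $a$ and then in $b$, the diagonal equals
\begin{align*}
&\frac{12}{\pi^2}\int_1^L\frac{\omega_1(\xi)^2}{\xi^2}\int_0^{(L-\xi)/2}(L-\xi-2v)^2dv\,d\xi+O(L^2)\\
&\quad=\frac2{\pi^2}\int_1^L\frac{\omega_1(\xi)^2}{\xi^2}(L-\xi)^3d\xi+O(L^2)=\frac{\mathcal I}{\pi^2}L^3-\frac6{\pi^2}L^2\log L+O(L^2).
\end{align*}
Finally, by Cauchy--Schwarz, the term $O(T^{-1/3})$ in $E_1$ contributes $O(T)$.
\end{proof}

\subsection{Conclusion}

\begin{proofbold}{Theorems~\ref{thm:E} and~\ref{thm:D}}
We add Propositions~\ref{pr:low} and~\ref{pr:high}, using Lemma~\ref{le:split}. The terms in $L^3$ cancel, and we are left with
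\begin{align}
\int_Jd\mathcal R_\Delta&=\int_JX(t)dt+O(TL^2),\nonumber\\
\int_Jd\mathcal R_E&=\int_JX(t)dt-\frac6{\pi^2}|J|L^2\log L+O(TL^2).\label{eq:final}
\end{align}
By Proposition~\ref{pr:off}, both right sides are $O(TL^2\log L)$. Summing over the intervals $[2^{-j-1}T,2^{-j}T]$ gives the two upper bounds.

For the last assertion of Theorem~\ref{thm:E}, let $w_0$ be smooth and non-increasing, equal to $1$ on $[0,\sqrt2]$ and to $0$ on $[2,\infty)$. The function $w(u)=w_0(u)-w_0(\sqrt2u)$ is supported on $[1,2]$. In $\int w(t/T)X(t)dt$, we may integrate each term by parts twice without boundary terms. The pair $m\ge n$ then contributes
\[\ll d(m)d(n)\frac{T^{1/2}m}{(mn)^{3/4}(m\pm n)^2}.\]
By \eqref{eq:triv}, the sum over all pairs $m,n\ll T$ is $O(TL^2)$. Since \eqref{eq:final} is uniform in $J$, partial summation gives
\[\int w(t/T)\,d\mathcal R_E(t)=-\frac6{\pi^2}TL^2\log L\int w+O(TL^2).\]
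Sum this over the scales $2^{-j/2}T$, $j\ge0$, and integrate by parts. We obtain
\[\int_1^2(-w_0'(u))\Big(\mathcal R_E(Tu)+\frac6{\pi^2}TuL^2\log L\Big)du\ll TL^2.\]
As $-w_0'$ is a probability density, the required point $t=Tu$ exists.
\end{proofbold}

\section{Final considerations}

Lau and Tsang \cite{LT95} conjectured, in a more precise form, that $\mathcal R_\Delta(T)\sim-\frac1{4\pi^2}T\log^2T$. We have not proved this. Nor have we proved that $\mathcal R_E(T)\sim-\frac6{\pi^2}T\log^2T\log\log T$, as \eqref{eq:final} suggests.

The obstacle can be located precisely. By \eqref{eq:DN}, for $1\le\omega\le L^{1/3}$, the values of $N$ with $\log N\ge\omega L^{2/3}$ contribute only $O(\omega^{-1/16}L^2\log L+L^2)$ to \eqref{eq:sumD}. Those with $\log N\le\omega^{-1}L^{2/3}$ contribute $O(\omega^{-3}L^2\log L+L)$. Our bound for $\int_JX$ therefore comes from $\log N\asymp(\log T)^{2/3}$. This is the threshold of the Vinogradov--Korobov method even for the plain sum $\sum_{n\asymp N}e(2\sqrt{nT})$, so further progress along these lines appears to require passing that threshold.

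\end{document}
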